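\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\ep{\epsilon}

\begin{document}

\title{Divergent multiple ergodic averages for multiplicative actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that multiple ergodic averages of an action of the multiplicative group $\Q_+$, taken along rational functions of degree $0$, need not converge. This disproves Frantzikinakis's convergence conjecture in the case of general multiplicative actions. Divergence already occurs for the averages of $T_{m/n}F\cdot T_{n/m}F$.

More precisely, we show:
(1) every multiplicatively dependent family of non-constant rational functions of degree $0$ gives divergent averages for some commuting actions, for Ces\`aro, logarithmic and all other equidistributed weights;
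(2) divergence occurs with three iterates of an action of exponent $5$;
(3) for $R=m(m+n)^2/(m+2n)^3$ and $k$ large, the correlation sequence along $R,R^2,\ldots,R^k$ can be prescribed arbitrarily on almost all of the coprime pairs, apart from a set of density at most $\ep$.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the convergence problem for multiplicative actions and what is known about it. The results follow, together with an outline of the two constructions behind them.

\subsection{Backgrounds}

\subsubsection{Multiplicative actions}

A \emph{multiplicative action} is a measure preserving action $(T_u)_{u\in\Q_+}$ of the group $(\Q_+,\times)$ on a probability space $(X,\mu)$. We write $T_uF=F\circ T_u$. The action is \emph{finitely generated} if the set $\{T_p: p \text{ prime}\}$ is finite. It has \emph{exponent $q$} if $T_u^q=\mathrm{id}$ for all $u$.

Such actions are the ergodic model for dilation invariant patterns. They underlie the work of Frantzikinakis and Host \cite{FH17} and of Frantzikinakis, Klurman and Moreira \cite{FKM} on partition regularity of quadratic equations. A homogeneous pattern with two parameters leads to the averages
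\begin{equation}\label{ave}
\frac1{N^2}\sum_{m,n=1}^N T_{1,R_1(m,n)}F_1\cdots T_{\ell,R_\ell(m,n)}F_\ell ,
\end{equation}
where $T_1,\ldots,T_\ell$ are commuting multiplicative actions and $R_1,\ldots,R_\ell$ are quotients of homogeneous polynomials. The actions that come from arbitrary colourings need not be finitely generated.

\subsubsection{The convergence problem}

If some $R_j$ has non-zero degree, then \eqref{ave} may diverge for a simple reason: $n^{i}$ has no mean value. Donoso, Le, Moreira and Sun \cite[Section 5]{DLMS} observe that for single averages along $n$ no change of averaging scheme restores convergence. See also \cite{CKT} for recent work on commuting multiplicative actions.

In degree $0$ this obstruction cancels. Let $R=L_1\cdots L_k/(L_1'\cdots L_k')$, where the linear forms are pairwise independent. Frantzikinakis and Host \cite[Theorem 1.5]{FH16} proved that the averages of $\int F\cdot T_{R(m,n)}G\,d\mu$ converge for \emph{every} multiplicative action.

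In \cite[Section 9.1]{Fr} Frantzikinakis formulated a convergence conjecture and a recurrence conjecture for functions $R_j$ that factor into linear forms. For finitely generated actions he verified them for pairwise independent linear forms and for a class of pairs $R_1,R_2$ \cite[Theorems 2.1 and 2.2]{Fr}. We are concerned with the case of general actions, which we state in our own words.

\medskip
\noindent{\bf Question 1:} {\it Suppose that $R_1,\ldots,R_\ell$ have degree $0$ and factor into linear forms. Do the averages \eqref{ave} converge in $L^2(\mu)$ for all commuting multiplicative actions and all $F_j\in L^\infty(\mu)$?}
\medskip

The conjectured answer is yes.

\subsubsection{Recurrence and correlation sequences}

Two further questions suggest themselves. For every multiplicative action and every measurable set $A$,
$$\frac1{N^2}\sum_{m,n=1}^N\mu(A\cap T_{m/n}^{-1}A)=\Big\|\frac1N\sum_{n=1}^NT_n1_A\Big\|_2^2\ge\mu(A)^2 .$$

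\noindent{\bf Question 2:} {\it Do the averages of $\mu(A\cap T_{m/n}^{-1}A\cap T_{n/m}^{-1}A)$ also have a positive lower bound that depends only on $\mu(A)$?}
\medskip

A multiplicative function with values in a fixed finite group of roots of unity cannot rotate slowly, as $n^i$ does. So one may hope that actions of finite exponent behave like finitely generated ones.

\medskip
\noindent{\bf Question 3:} {\it Do the averages \eqref{ave} converge for actions of finite exponent? Do the corresponding correlation sequences have a structure theory?}

\subsection{The main results}

A \emph{rational function of degree $0$} is a function $R(m,n)=r(m/n)$ with $r\in\Q(t)\setminus\{0\}$. We do not require that it factors into linear forms. Put
$$\|R\|^2=\sum_{z\in\mathbb P^1(\mathbb C)}(\mathrm{ord}_z\,r)^2 .$$
We call $R_1,\ldots,R_\ell$ \emph{multiplicatively dependent} if $\prod_jR_j^{c_j}$ is constant for some integers $c_j$, not all zero.

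An \emph{averaging scheme} is a sequence $(\nu_N)$ of finitely supported probability measures on $\N^2$ such that, for every $q$, the mass of each residue class modulo $q\Z^2$ tends to $q^{-2}$. The uniform measures on $[1,N]^2$ and the logarithmic weights are examples.

\medskip
\noindent{\bf Theorem A:} {\it Let $R_1,\ldots,R_\ell$ be rational functions of degree $0$ and let $c_1,\ldots,c_\ell\in\Z$. Assume that
$$\prod_jR_j^{c_j}\ \text{is constant}\qquad\text{and}\qquad D:=\sum_jc_j\|R_j\|^2\ne0 .$$
For every averaging scheme $(\nu_N)$ and every $\ep>0$ there are an ergodic multiplicative action and a function $F$ of modulus $1$ such that
$$\int\prod_{j=1}^\ell T_{R_j(m,n)}F^{c_j}\,d\nu_N(m,n)=a_N\,F^{c_1+\cdots+c_\ell}.$$
Here $(a_N)$ is a sequence of complex numbers that comes within $\ep$ of each of $1$ and $-1$ infinitely often.}
\medskip

For $\ep<1$ these averages converge neither weakly nor at any point. Taking $R_1=m/n$, $R_2=n/m$ and $c_1=c_2=1$, we see that
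$$\frac1{N^2}\sum_{m,n=1}^NT_{m/n}F\cdot T_{n/m}F$$
may diverge. So Question 1 has a negative answer, with two iterates of a single action.

The theorem also applies to $R^a,R^b$ for any non-constant $R$ and any distinct non-zero integers $a,b$. Indeed, $(c_1,c_2)=(b,-a)$ gives $D=ab(a-b)\|R\|^2$. For commuting actions the condition $D\neq0$ can be dropped.

\medskip
\noindent{\bf Theorem B:} {\it Let $R_1,\ldots,R_\ell$ be non-constant, multiplicatively dependent rational functions of degree $0$. For every averaging scheme there are commuting ergodic multiplicative actions $T_1,\ldots,T_\ell$ and bounded functions $F_1,\ldots,F_\ell$ such that the averages $\int\prod_jT_{j,R_j(m,n)}F_j\,d\nu_N$ do not converge weakly.}
\medskip

The same construction answers Question 2 in the negative.

\medskip
\noindent{\bf Theorem C:} {\it Let $R$ be a non-constant rational function of degree $0$, let $(\nu_N)$ be an averaging scheme and let $\ep>0$. There are an ergodic multiplicative action and a set $A$ with $\mu(A)\ge1/8$ such that
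$$\liminf_{N\to\infty}\nu_N\big\{(m,n): A\cap T_{R(m,n)}^{-1}A\cap T_{1/R(m,n)}^{-1}A\ne\emptyset\big\}\le\ep .$$}

The last two theorems address Question 3 and rest on a different mechanism. They concern the function
\begin{equation}\label{Rstar}
R_*(m,n)=\frac{m(m+n)^2}{(m+2n)^3}.
\end{equation}

\noindent{\bf Theorem D:} {\it There are an ergodic multiplicative action of exponent $5$ and functions $F_1,F_2,F_3$ of modulus $1$ such that
$$\frac1{N^2}\sum_{m,n=1}^NT_{R_*(m,n)}F_1\cdot T_{R_*(m,n)^2}F_2\cdot T_{R_*(m,n)^3}F_3$$
does not converge weakly.}
\medskip

With more iterates, the correlation sequence can be almost anything. We write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$.

\medskip
\noindent{\bf Theorem E:} {\it For every $\ep>0$ there are $k\in\N$ and a set $S$ of coprime pairs in $\N^2$ with the following properties.
\begin{enumerate}
\item The pairs in $\N^2$ that are not integer multiples of a member of $S$ have upper density at most $\ep$.
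\item For every function $w:S\to\T$ there are an ergodic multiplicative action and functions $F_0,\ldots,F_k$ of modulus $1$ such that
$$\prod_{j=0}^kT_{R_*(s)^j}F_j=e(w(s))\quad\text{for all } s\in S.$$
\item If $w$ takes values in $\frac1q\Z/\Z$ for a prime $q>k$, then the action can be chosen of exponent $q$.
\end{enumerate}}
\medskip

None of our actions is finitely generated in any evident way, and we make no claim about the finitely generated case of the conjectures. Theorem C excludes a uniform bound for recurrence, but it does not disprove the recurrence conjecture.

\subsection{The main ideas of the proofs}

The valuations $v_p$ identify $\Q_+$ with a free abelian group of infinite rank. Multiple averages along dependent iterates detect polynomials in the $v_p$. This is the familiar reason why nilsystems, and not only rotations, govern such averages for $\Z$-actions (see \cite{FW}).

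For Theorem A we use a quadratic form $Q(u)=\sum_p\theta_pv_p(u)^2$. An additive function has a mean drift, and this can destroy mean values; the phenomenon is classical \cite{El}. When $R$ has degree $0$, the drifts coming from its numerator and its denominator cancel. After squaring the valuations they add instead. A second moment estimate of Tur\'an--Kubilius type then lets each of a sequence of blocks of primes add almost exactly $1/2$ to the phase.

For Theorems D and E we use the large prime factors of $m$, $m+n$ and $m+2n$. If their product exceeds $N^2$, they determine a coprime pair of size $N$. A monomial in the corresponding valuations therefore singles out that pair. Polynomials on groups of large rank were used in a related way to interpolate on sparse sets by Altman \cite{Al} and by Bri\"et and Green \cite{BG}. Here the set of parameters on which we interpolate has positive density.

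\subsection{The organization of the paper}

Section 2 fixes conventions and lists the results we quote. Section 3 turns polynomial identities into multiplicative actions. Theorem A is proved in Section 4, Theorems B and C in Section 5, and Theorems D and E in Section 6. Section 7 contains two conjectures.

\section{Preliminaries}

\subsection{Conventions}

We write $[N]=\{1,\ldots,N\}$, and $p$ always denotes a prime. Densities in $\N^2$ are taken along the squares $[N]^2$.

A negative value of $R_j$ is replaced by its absolute value. If some $R_j$ is zero or undefined at $(m,n)$, we give all the $R_j$ the value $1$ there. Such pairs lie on finitely many lines through the origin. Each line meets at most $q$ of the $q^2$ residue classes modulo $q\Z^2$, so its $\nu_N$-mass tends to $0$. Hence this convention has no effect on convergence.

\subsection{Some classical results}

We use Mertens' estimates
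$$\sum_{p\le x}\frac1p=\log\log x+\mathrm{const}+o(1),\qquad\sum_{p\le x}\frac{\log p}{p-1}=\log x+O(1),$$
and the fact that there are $o(x)$ primes up to $x$. We also need the next two theorems.

\begin{thm}[see {\cite[Chapter VII, \S13]{Ne}}]\label{split}
For every number field $K$, the sum of $1/p$ over the primes that split completely in $K$ diverges.
\end{thm}

For functions that factor into linear forms only the case $K=\Q$ is needed.

\begin{thm}[Roth, Varnavides \cite{Va}]\label{varn}
There is $\beta>0$ such that, for all large $N$, every subset of $[N]$ with at least $N/4$ elements contains $m,\ m+n,\ m+2n$ for at least $2\beta N^2$ pairs $(m,n)\in[N]^2$.
\end{thm}

\section{The main tools}

\subsection{From identities to actions}

The following is a standard form of the correspondence principle.

\begin{lem}\label{real}
Let $\phi_0,\ldots,\phi_k:\Q_+\to\T$ be arbitrary functions. There are an ergodic multiplicative action on a compact metric space $X$ and continuous functions $f_0,\ldots,f_k:X\to\T$ with the following property. Whenever a finite sum with $a_i\in\Z$ and $u_i\in\Q_+$ satisfies
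$$\sum_ia_i\phi_{j_i}(xu_i)=t\quad\text{for all }x\in\Q_+,$$
we have $\sum_ia_if_{j_i}(T_{u_i}\omega)=t$ for all $\omega\in X$.

If $\phi_j(xu^q)=\phi_j(x)$ for all $j,x,u$, then the action has exponent $q$.
\end{lem}

\begin{proof}
Let $\Q_+$ act on $(\T^{k+1})^{\Q_+}$ by $(T_u\omega)(x)=\omega(xu)$. Let $X$ be the orbit closure of $\phi=(\phi_0,\ldots,\phi_k)$, and put $f_j(\omega)=\omega_j(1)$. Since $\Q_+$ is abelian, $X$ carries an ergodic invariant probability measure. The asserted identities, including $T_u^q\omega=\omega$, hold on the orbit of $\phi$. By continuity they hold on $X$.
\end{proof}

\subsection{Polynomials in the valuations}

A \emph{monomial of degree $d$} is a product $v_{p_1}\cdots v_{p_d}$, with repetitions allowed. A \emph{polynomial of degree at most $k$} is a sum $P=\sum_M\gamma_MM$, possibly infinite, over the monomials of degrees $1,\ldots,k$, with real coefficients. Only finitely many of these monomials are non-zero at a given $u\in\Q_+$, so $P(u)$ is well defined.

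\begin{prop}\label{poly}
Let $P$ be a polynomial of degree at most $k$. There are an ergodic multiplicative action and functions $F_0,\ldots,F_k$ of modulus $1$ such that
$$\prod_{j=0}^kT_{u^j}F_j=e(P(u))\quad\text{for all }u\in\Q_+ .$$
If all coefficients of $P$ lie in $\frac1q\Z$ for a prime $q>k$, then the action can be chosen of exponent $q$.
\end{prop}

\begin{proof}
Let $M$ be a monomial of degree $d$. Since $v_p(xu^j)=v_p(x)+jv_p(u)$, the function $j\mapsto M(xu^j)$ is a polynomial of degree at most $d$, and its coefficient of $j^d$ is $M(u)$. Taking the $d$-th difference gives
$$\sum_{j=0}^d(-1)^{d-j}\binom dj M(xu^j)=d!\,M(u).$$
Put $\iota_d=1/d!$ and define
$$\phi_j=\sum_{d=\max(j,1)}^k\iota_d\,(-1)^{d-j}\binom dj\sum_{\deg M=d}\gamma_MM\pmod 1 .$$
Then $\sum_{j=0}^k\phi_j(xu^j)=P(u)$ in $\T$ for all $x$ and $u$. Apply Lemma \ref{real} and take $F_j=e(f_j)$.

If all $\gamma_M$ lie in $\frac1q\Z$, let $\iota_d$ be instead an integer inverse of $d!$ modulo $q$. The identity still holds in $\T$. Now $\phi_j(x)$ depends only on the valuations of $x$ modulo $q$, so the action has exponent $q$.
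\end{proof}

\section{Proof of Theorem A}

Replacing each $c_j$ by $-c_j$ and $F$ by $\overline F$ if necessary, we assume that $D>0$.

\subsection{A local computation}

Let $Z\subset\mathbb P^1(\mathbb C)$ be the set of all zeros and poles of $R_1,\ldots,R_\ell$. Since $D\neq0$, it has at least two elements. Let $K$ be a number field over which all points of $Z$ are defined. For each $z\in Z$ choose a non-zero linear form $L_z=\alpha_zm+\alpha_z'n$ over $K$ that vanishes at $z$. Then
$$R_j=\lambda_j\prod_{z\in Z}L_z^{k_{jz}},\qquad\lambda_j\in K^\times,\qquad\sum_zk_{jz}=0 .$$
The hypotheses of Theorem A say that $\sum_jc_jk_{jz}=0$ for every $z$, and that the numbers $D_z=\sum_jc_jk_{jz}^2$ have sum $D$.

For each prime $p$ that splits completely in $K$, fix an embedding $K\subset\Q_p$. Call such a prime \emph{good} if all the non-zero numbers among
$$\alpha_z,\quad\alpha_z',\quad\lambda_j,\quad\alpha_z\alpha'_y-\alpha_y\alpha'_z\qquad(y,z\in Z,\ 1\le j\le\ell)$$
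are $p$-adic units. This excludes only finitely many of the split primes. The constant $\prod_jR_j^{c_j}$ equals $\prod_j\lambda_j^{c_j}$, so for good $p$ and all $(m,n)\in\N^2$ we have
\begin{equation}\label{rel}
\sum_jc_jv_p(R_j(m,n))=0 .
\end{equation}

For good $p$ define $Y_p:\Z_p^2\to\Z$ by
$$Y_p(m,n)=\sum_jc_j\,v_p(R_j(m,n))^2$$
if no $L_z$ vanishes at $(m,n)$, and by $Y_p(m,n)=0$ otherwise. We regard the $Y_p$ as independent random variables on $\prod_p\Z_p^2$ with Haar measure.

\begin{lem}\label{moments}
For good $p$ we have $\E Y_p=D/p+O(p^{-2})$ and $\E Y_p^2=O(1/p)$. The implied constants depend only on the $R_j$ and the $c_j$.
\end{lem}

\begin{proof}
The function $Y_p$ is unchanged when $(m,n)$ is multiplied by a power of $p$. So we may take $(m,n)$ to be uniformly distributed on $\Z_p^2\setminus p\Z_p^2$.

Any two of the forms $L_z$ are a system of coordinates on $\Z_p^2$. Hence at most one of them is divisible by $p$, and
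$$Y_p=\sum_zD_z\,v_p(L_z)^2 .$$
For the same reason, when $h\ge1$ the event $v_p(L_z)\ge h$ has probability
$$\frac{p^{-h}(1-p^{-1})}{1-p^{-2}}=\frac{p^{1-h}}{p+1}.$$
Therefore $\E\,v_p(L_z)^2=1/p+O(p^{-2})$ and $\E\,v_p(L_z)^4=O(1/p)$. Both estimates follow.
\end{proof}

\subsection{A block of primes that adds one half}

\begin{lem}\label{block}
For all $\delta>0$ and $y>0$ there are a finite set $\mathcal P$ of good primes larger than $y$ and a number $\theta>0$ such that $W=\theta\sum_{p\in\mathcal P}Y_p$ satisfies
$$\E\,|W-1/2|\le\delta .$$
\end{lem}

\begin{proof}
By Lemma \ref{moments} there is a constant $C>0$ such that all sufficiently large good primes satisfy $\E Y_p\ge D/(2p)$ and $\E Y_p^2\le C\,\E Y_p$. By Theorem \ref{split} we can choose a finite set $\mathcal P$ of such primes, all larger than $y$, with
$$\Lambda:=\sum_{p\in\mathcal P}\E Y_p\ge\frac{C}{4\delta^2}.$$
Put $\theta=1/(2\Lambda)$. Then $\E W=1/2$. By independence, the variance of $W$ is at most $\theta^2C\Lambda=C/(4\Lambda)\le\delta^2$.
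\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem A]
We proceed in two steps.

\medskip
\noindent{\bf Step 1.} {\em Choice of the blocks.}
We choose inductively sets $\mathcal P_i$, numbers $\theta_i$ and integers $N_1<N_2<\cdots$. At stage $i$, apply Lemma \ref{block} with $\delta=2^{-i}\ep/8$. Take $y$ larger than every prime in the earlier blocks. Take it also larger than every prime that occurs in some $R_j(m,n)$ with $(m,n)$ in the support of one of $\nu_{N_1},\ldots,\nu_{N_{i-1}}$. This gives $\mathcal P_i$, $\theta_i$ and $W_i=\theta_i\sum_{p\in\mathcal P_i}Y_p$.

Put $\psi_i=W_1+\cdots+W_i$. Then $\E|\psi_i-i/2|\le\ep/8$, so
$$|\E\,e(\psi_i)-(-1)^i|\le2\pi\ep/8<\ep .$$

Embed $\N^2$ diagonally in the product of the groups $\Z_p^2$ over $p\in\mathcal P_1\cup\cdots\cup\mathcal P_i$. By the definition of an averaging scheme, $\nu_N$ converges weakly to Haar measure on this product. The bounded function $e(\psi_i)$ is continuous outside the closed null set where some $L_z$ vanishes in some coordinate. Hence $\int e(\psi_i)\,d\nu_N\to\E\,e(\psi_i)$. We choose $N_i>N_{i-1}$ so that
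\begin{equation}\label{osc}
\Big|\int e(\psi_i)\,d\nu_{N_i}-(-1)^i\Big|<\ep .
\end{equation}

\noindent{\bf Step 2.} {\em The action.}
Define
$$Q(u)=\sum_{i\ge1}\theta_i\sum_{p\in\mathcal P_i}v_p(u)^2,\qquad\psi(m,n)=\sum_jc_jQ(R_j(m,n)).$$
By the choice of $y$ at the later stages, $\psi=\psi_i$ on the support of $\nu_{N_i}$. So \eqref{osc} shows that $a_N=\int e(\psi)\,d\nu_N$ comes within $\ep$ of each of $1$ and $-1$ infinitely often.

Put $c=\sum_jc_j$. Expand $(v_p(x)+v_p(R_j))^2$ and sum over $j$ with weights $c_j$. The cross terms cancel by \eqref{rel}, and we obtain
$$\sum_jc_jQ(xR_j(m,n))-c\,Q(x)=\psi(m,n)\quad\text{for all }x\in\Q_+ .$$
Apply Lemma \ref{real} to the single function $Q\bmod1$. It gives an ergodic action and a function $f:X\to\T$ such that
\begin{equation}\label{ident}
\sum_jc_jf(T_{R_j(m,n)}\omega)-c\,f(\omega)=\psi(m,n)\pmod 1
\end{equation}
for all $\omega\in X$ and $(m,n)\in\N^2$. With $F=e(f)$ this reads
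$$\prod_jT_{R_j(m,n)}F^{c_j}=e(\psi(m,n))\,F^c .$$
Integrating with respect to $\nu_N$ finishes the proof.
\end{proof}

\section{Proofs of Theorems B and C}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Let $\prod_jR_j^{c_j}$ be constant, with the $c_j$ not all zero. Write $c_j=\sigma_j|c_j|$ with $\sigma_j=\pm1$. The functions $R_j^{\sigma_j}$ and the exponents $|c_j|$ satisfy the hypotheses of Theorem A, because no $R_j$ is constant and so
$$D=\sum_j|c_j|\,\|R_j\|^2>0 .$$
Let $T$ and $F$ be given by that theorem with $\ep=1/2$. Put $T_{j,u}=T_{u^{\sigma_j}}$ and $F_j=F^{|c_j|}$. These actions commute and are ergodic. The averages equal $a_N$ times a fixed function of modulus $1$, and $(a_N)$ diverges.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}[Proof of Theorem C]
Apply the construction of Section 4 to $R_1=R$, $R_2=1/R$ and $c_1=c_2=1$. Then \eqref{ident} becomes
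$$f(T_{R(m,n)}\omega)+f(T_{1/R(m,n)}\omega)-2f(\omega)=\psi(m,n)\pmod1 .$$
Divide $\T$ into eight equal half-open arcs. For one of them, say $I$, the set $A=f^{-1}(I)$ has measure at least $1/8$.

Suppose that $\omega$, $T_{R(m,n)}\omega$ and $T_{1/R(m,n)}\omega$ all lie in $A$. Then $\psi(m,n)$ is at distance less than $1/4$ from an integer, so $1+\operatorname{Re}e(\psi(m,n))>1$. The function $1+\operatorname{Re}e(\psi)$ is non-negative everywhere. Hence the pairs in question have $\nu_N$-mass at most $1+\operatorname{Re}a_N$, which is less than $\ep$ for infinitely many $N$.
\end{proof}

\section{Proofs of Theorems D and E}

Throughout this section $L_a=m+an$ for $a=0,1,2$, and $(\kappa_0,\kappa_1,\kappa_2)=(1,2,-3)$. Thus $R_*=\prod_aL_a^{\kappa_a}$. An odd prime that divides two of the $L_a$ divides both $m$ and $n$.

\subsection{A cubic form seen at one scale only}

\begin{lem}\label{cubic}
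Let $\beta$ be as in Theorem \ref{varn}. For every large $N$ there are a set $E_N\subset[N]^2$ and a polynomial $C_N$ of degree at most $3$ with integer coefficients such that:
\begin{enumerate}
\item $C_N$ involves only primes in the interval $((3N)^{3/4},3N]$;
\item $|E_N|\ge\beta N^2$;
\item on $[N]^2$, the function $C_N(R_*(m,n))$ equals $-6$ on $E_N$ and $0$ elsewhere;
\item on $\N^2$, this function vanishes outside a periodic set $B_N$ of density at most $3N^{-1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal W$ be the set of primes in $((3N)^{3/4},3N]$. A positive integer up to $3N$ has at most one prime factor in $\mathcal W$, counted with multiplicity.

Let $E_N$ consist of the pairs in $[N]^2$ for which there are three distinct primes $p_0,p_1,p_2\in\mathcal W$ with $p_a\mid L_a$. Let $H$ be the collection of the sets $\{p_0,p_1,p_2\}$ that arise in this way. Each pair gives only one set, so $|H|\le N^2$. Define
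$$C_N=\sum_{\{p,p',p''\}\in H}v_p\,v_{p'}\,v_{p''}.$$
Then (1) holds.

The number of integers in $[N]$ with a prime factor in $\mathcal W$ is
$$\sum_{p\in\mathcal W}\lfloor N/p\rfloor=(\log(4/3)+o(1))N,$$
and $\log(4/3)>1/4$. By Theorem \ref{varn} there are at least $2\beta N^2$ pairs for which each $L_a$ has a prime factor in $\mathcal W$. If two of these three primes coincide, then that prime divides $m$ and $n$. This happens for at most $\sum_{p\in\mathcal W}(N/p)^2=o(N^2)$ pairs. This proves (2).

If $(m,n)\in E_N$, then the only primes of $\mathcal W$ that occur in $R_*(m,n)$ are $p_0,p_1,p_2$. Their valuations are $1,2,-3$, so the value of $C_N$ is $-6$. If $(m,n)\in[N]^2\setminus E_N$, then at most two primes of $\mathcal W$ divide $L_0L_1L_2$, so the value is $0$. This proves (3).

Finally, let $B_N$ be the set of pairs in $\N^2$ such that $pp'p''\mid L_0L_1L_2$ for some $\{p,p',p''\}\in H$. It is periodic, and $C_N(R_*)$ vanishes outside it. By the Chinese remainder theorem its density is at most
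$$\sum_{\{p,p',p''\}\in H}\frac{27}{pp'p''}\le\frac{27N^2}{(3N)^{9/4}}\le3N^{-1/4}.$$
This proves (4).
\end{proof}

\subsection{Proof of Theorem D}

\begin{proof}[Proof of Theorem D]
Choose inductively integers $N_1<M_1<N_2<M_2<\cdots$ such that:
\begin{itemize}
\item Lemma \ref{cubic} applies to each $N_i$, and $3N_i^{-1/4}<2^{-i}\beta/10$;
\item for all $N\ge M_i$, the set $B_{N_1}\cup\cdots\cup B_{N_i}$ contains at most $\beta N^2/10$ points of $[N]^2$;
\item $(3N_{i+1})^{3/4}>3M_i$.
\end{itemize}
The second condition can be met because the union is periodic and has density less than $\beta/10$.

The polynomials $C_{N_i}$ involve disjoint sets of primes. So $P=\frac15\sum_iC_{N_i}$ is a polynomial of degree at most $3$ with coefficients in $\frac15\Z$. Put
$$b_N=\frac1{N^2}\sum_{m,n=1}^Ne\big(P(R_*(m,n))\big).$$
By the third condition, $C_{N_j}(R_*)$ vanishes on $[M_i]^2$ whenever $j>i$.

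Let $N=M_i$. Then $e(P(R_*))=1$ on $[N]^2$, except on a proportion at most $\beta/10$ of the pairs. Hence
$$|b_{M_i}-1|\le\beta/5 .$$

Now let $N=N_{i+1}$, and put $\zeta=e(-6/5)$. Except on a proportion at most $\beta/10$ of the pairs, $e(P(R_*))$ equals $\zeta$ on $E_N$ and $1$ on the rest of $[N]^2$. Since $|\zeta-1|>1$, we get
$$|b_{N_{i+1}}-1|\ge|\zeta-1|\,\frac{|E_N|}{N^2}-\frac\beta5\ge\frac{4\beta}5 .$$
Thus $(b_N)$ diverges.

Apply Proposition \ref{poly} with $k=3$ and $q=5$. It gives an ergodic action of exponent $5$ for which the averages in Theorem D equal $b_N\overline{F_0}$.
\end{proof}

\subsection{A key lemma for Theorem E}

Fix an integer $r\ge2$. For a coprime pair $s=(m,n)$ put $h(s)=m+2n$. Let $\Pi_a(s)$ be the set of primes $p>h(s)^{1/r}$ that divide $L_a(s)$.

Let $S$ be the set of coprime pairs $s$ with $h(s)>2^r$ such that, for $a=0,1,2$:
\begin{enumerate}
\item[(i)] $p^2\nmid L_a(s)$ for all $p\in\Pi_a(s)$;
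\item[(ii)] $\prod_{p\in\Pi_a(s)}p\ge h(s)^{3/4}$.
\end{enumerate}
For $s\in S$ the three sets $\Pi_a(s)$ consist of odd primes, so they are pairwise disjoint. Each has at most $r$ elements. Moreover, by (i),
\begin{equation}\label{val}
\text{for } p>h(s)^{1/r},\qquad v_p(R_*(s))=\begin{cases}\kappa_a&\text{if }p\in\Pi_a(s),\\0&\text{if $p$ lies in none of the three sets.}\end{cases}
\end{equation}

Consider the cubic polynomials
$$g_0(t)=t(t-2)(t+3),\quad g_1(t)=t(t-1)(t+3),\quad g_2(t)=t(t-1)(t-2).$$
On the set $\{0,1,2,-3\}$, the polynomial $g_a$ is non-zero only at $\kappa_a$. The three non-zero values are $-4$, $10$ and $-60$. For $s\in S$ define
$$G_s(u)=\prod_{a=0}^2\ \prod_{p\in\Pi_a(s)}g_a(v_p(u)).$$
This is a polynomial of degree at most $9r$ with integer coefficients. By \eqref{val}, $G_s(R_*(s))$ is a non-zero integer with no prime factor larger than $5$.

\begin{lem}\label{tri}
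If $s,s'\in S$ are distinct and $h(s')\le h(s)$, then $G_s(R_*(s'))=0$.
\end{lem}

\begin{proof}
Write $s=(m,n)$ and $s'=(m',n')$, and suppose that $G_s(R_*(s'))\ne0$. Let $p\in\Pi_a(s)$. Then $p>h(s')^{1/r}$, so \eqref{val} applies to $s'$. Since $g_a(v_p(R_*(s')))\ne0$, we must have $p\in\Pi_a(s')$. Therefore $p$ divides
$$L_a(s)\,n'-L_a(s')\,n=mn'-m'n .$$
This holds for all primes in the three disjoint sets $\Pi_a(s)$. By (ii) their product is at least $h(s)^{9/4}$. But $|mn'-m'n|<h(s)^2$, so $mn'=m'n$. Both pairs are coprime and positive, hence $s=s'$, a contradiction.
\end{proof}

\begin{lem}\label{dens}
The pairs in $\N^2$ that are not integer multiples of a member of $S$ have upper density at most $25/r$.
\end{lem}

\begin{proof}
Let $t(N)$ be the number of coprime pairs in $[N]^2$ that are not in $S$. Fix $\delta>0$ and discard the at most $\delta N^2$ pairs with $m<\delta N$. The remaining pairs satisfy $\delta N\le L_a\le h\le3N$. In particular $h>2^r$ when $N$ is large.

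If (i) fails, then $p^2\mid L_a$ for some $a$ and some $p$ with $(\delta N)^{1/r}<p\le\sqrt{3N}$. Given $n$, $a$ and $p$, there are at most $N/p^2+1$ such values of $m$. So (i) fails for $o(N^2)$ of the remaining pairs.

Put $y=(3N)^{1/r}$. Let $d_a$ be the largest divisor of $L_a$ composed of primes up to $y$. For each fixed $n\in[N]$,
\begin{align*}
\sum_{m=1}^N\log d_a&\le\sum_{p\le y}\ \sum_{j\ge1,\ p^j\le3N}\Big(\frac N{p^j}+1\Big)\log p\\
&\le N\sum_{p\le y}\frac{\log p}{p-1}+y\log(3N)=\Big(\frac1r+o(1)\Big)N\log N .
\end{align*}
By Markov's inequality, $d_a>N^{1/5}$ for at most $(5/r+o(1))N^2$ pairs.

Suppose that a remaining pair satisfies (i) and has $d_a\le N^{1/5}$ for all $a$. Since $y\ge h^{1/r}$, the quotient $L_a/d_a$ is a product of distinct primes from $\Pi_a$. For large $N$ it is at least $\delta N^{4/5}\ge(3N)^{3/4}\ge h^{3/4}$, so (ii) holds. Letting $N\to\infty$ and then $\delta\to0$, we obtain $\limsup t(N)/N^2\le15/r$.

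The number of pairs in $[N]^2$ that are not multiples of a member of $S$ is $\sum_{g\ge1}t(\lfloor N/g\rfloor)$. Since $t(\lfloor N/g\rfloor)\le N^2/g^2$, their upper density is at most
$$\frac{15}r\sum_{g\ge1}\frac1{g^2}<\frac{25}r .\qedhere$$
\end{proof}

\subsection{Proof of Theorem E}

\begin{proof}[Proof of Theorem E]
Choose $r\ge\max(2,25/\ep)$, put $k=9r$, and let $S$ be as above. Lemma \ref{dens} gives (1).

List the members $s_1,s_2,\ldots$ of $S$ so that $h(s_i)$ is non-decreasing. Since $G_{s_i}(R_*(s_i))\ne0$, we can choose real numbers $\gamma_1,\gamma_2,\ldots$ successively so that
$$\sum_{j\le i}\gamma_j\,G_{s_j}(R_*(s_i))=w(s_i)\pmod1\qquad\text{for every }i .$$
Every monomial of $G_s$ involves only primes larger than $h(s)^{1/r}$. So a given monomial occurs in only finitely many of the $G_s$, and $P=\sum_j\gamma_jG_{s_j}$ is a well defined polynomial of degree at most $k$.

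By Lemma \ref{tri}, the terms with $j>i$ vanish at $R_*(s_i)$. Hence $P(R_*(s))=w(s)$ in $\T$ for all $s\in S$. Proposition \ref{poly} now gives (2).

For (3), note that $q>k>5$, so each integer $G_{s_i}(R_*(s_i))$ is invertible modulo $q$. We can therefore choose all the $\gamma_i$ in $\frac1q\Z$ and use the last assertion of Proposition \ref{poly}.
\end{proof}

\section{Some conjectures}

All our examples start from a multiplicative relation among the iterates. We expect that there is no other source of divergence. Together with Theorem B, the following statement, which we have not proved, would characterize the families that are good for convergence.

\begin{conj}
Let $R_1,\ldots,R_\ell$ be multiplicatively independent rational functions of degree $0$ that factor into linear forms. Then the averages \eqref{ave} converge in $L^2(\mu)$ for all commuting multiplicative actions and all bounded $F_j$.
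\end{conj}

Theorem D uses three iterates because three primes are needed to single out a pair $(m,n)$. There are only $o(N^2)$ pairs of primes of size $O(N)$, so the same argument is not available for quadratic forms.

\begin{conj}
For $\ell=2$ and commuting actions of finite exponent, Question 1 has a positive answer.
\end{conj}

\end{document}
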